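\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{A Hankel matrix construction of rational surfaces\\
of degree 12 in projective fourspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We reprove, without computer algebra, the theorem of Abo and Schreyer that
$\P^4$ contains smooth rational surfaces of degree $12$ and sectional genus
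$13$. One such surface is parametrized by the maximal minors of an explicit
$4\times5$ Hankel matrix of plane cubics. Its smoothness follows from a
symmetry of order three and the double point formula.
\end{abstract}

\section{Introduction}

By a theorem of Ellingsrud and Peskine~\cite{ep}, smooth rational surfaces in
$\P^4$ have bounded degree. The first examples of degree $12$ are due to Abo
and Schreyer. We give a simpler proof of their result.

\begin{theorem}[\cite{as}]\label{main}
Over $\C$ there is a family of smooth rational surfaces in $\P^4$ of degree
$d=12$ and sectional genus $\pi=13$, each of which is a blow-up of $\P^2$ in
$21$ points, embedded with hyperplane class
\begin{equation}\label{H}
H\equiv 12L-\sum_{i=1}^{2}4E_i-\sum_{i=3}^{11}3E_i
-\sum_{i=12}^{14}2E_i-\sum_{i=15}^{21}E_i .
\end{equation}
\end{theorem}

\noindent
Here $L$ is the pullback of a line and the $E_i$ are the exceptional curves.

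The proof in~\cite{as} finds a Beilinson monad over $\F_5$ by a random search.
Further machine computations show that the resulting surface is smooth,
identify $H$ by repeated adjunction, and supply the tangent space needed to
lift the surface to characteristic $0$. Abo and Ranestad \cite{abo,ar} obtain
five families from monads of the same type, again with the help of a computer.
In degree $11$, v.~Bothmer, Erdenberger and Ludwig~\cite{bel} start from the
points in the plane, as we do. They find the points by a random search over
$\F_2$ and test smoothness by machine.

We write the embedding down. Consider the eight polynomials
\begin{equation}\label{xi}
\begin{aligned}
\xi_0&=16x+25x^2y-38y^2,&\xi_1&=10y-14xy^2+7x^2,&\xi_2&=9xy-6,\\
\xi_3&=-2x-11x^2y+16y^2,&\xi_4&=-8y+4xy^2+7x^2,&\xi_5&=3,\\
\xi_6&=\tfrac14(x+55x^2y-44y^2),&\xi_7&=\tfrac18(35y+14xy^2-25x^2),
\end{aligned}
\end{equation}
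and send a point $(x,y)$ of the plane to the kernel of
\[
M=\begin{pmatrix}
\xi_0&\xi_1&\xi_2&\xi_3&\xi_4\\
\xi_1&\xi_2&\xi_3&\xi_4&\xi_5\\
\xi_2&\xi_3&\xi_4&\xi_5&\xi_6\\
\xi_3&\xi_4&\xi_5&\xi_6&\xi_7
\end{pmatrix}.
\]
We show that this rational map $\P^2\dashrightarrow\P^4$ parametrizes a
surface as in Theorem~\ref{main}. We never expand the minors of $M$ or compute
an equation of the surface, and all calculations can be done by hand. Two
observations make this possible.

\vspace{1mm}
(1) At a point where $M$ has rank $4-m$, its maximal minors vanish to order at
least $m$. So the multiplicities in (\ref{H}) can be read off from linear
recurrences satisfied by $\xi_0,\dots,\xi_7$. A count of lengths shows that no
base point is missed.

\vspace{1mm}
(2) The double point number of the class (\ref{H}) is zero. It is therefore
enough to check that the map is finite and is an embedding over one
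hyperplane. Our map commutes with an action of $\Z/3$, and we sweep out a
hyperplane by invariant planes. A general one meets the surface in $12$
points, counted with multiplicity, and at least $9$ of these are absorbed by
fixed points. This leaves room for only one free orbit, whereas a double point
would need two.

\vspace{1mm}
The kernel of a Hankel matrix is Sylvester's canonizant of a binary form of
odd degree; see \cite[\S7.1]{bo}. In geometric terms, (\ref{xi}) defines a Del
Pezzo surface of degree $7$ in $\P^7$ which meets the rational normal curve in
nine points and also meets three of its secant lines. Viewing $\P^4$ as a
space of binary quartics was suggested by the rational normal curve attached
to the monad in~\cite{abo}. The coefficients in (\ref{xi}) were found by
imposing the symmetry and asking that the curves $x=0$ and $x=y^2$ map to
lines. The proof does not depend on these remarks.

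\section{The determinantal method}

This section contains the general statements behind (1) and (2). We work over
$\C$.

\subsection{The kernel map of a matrix}

\begin{lemma}\label{kernel}
Let $A$ be a divisor on a smooth projective surface $S$, and let $M$ be a
$4\times5$ matrix of sections of $\cO_S(A)$ which has rank $4$ outside a
finite set. Suppose that distinct points $p_i$ and integers $m_i\ge1$ satisfy
\[
\rank M(p_i)\le 4-m_i,\qquad \sum_i\binom{m_i+1}{2}=10A^2 .
\]
Then $M$ has rank $4$ at all other points. On the blow-up $X$ of $S$ in the
$p_i$, the map $p\mapsto\ker M(p)$ extends to a morphism $f\colon X\to\P^4$
with $Mf=0$ and $f^*\cO(1)=\cO_X(4A-\sum m_iE_{p_i})$.
\end{lemma}

\begin{proof}
The signed maximal minors of $M$ are sections of $\cO_S(4A)$ and form a vector
in the kernel of $M$. By the Porteous formula \cite[Theorem~14.4]{fulton}, the
ideal sheaf $\mathcal I$ which they generate has colength $10A^2$, the term of
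degree two in $(1-A)^{-4}$. After constant row operations, $m_i$ rows of $M$
vanish at $p_i$. Hence $\mathcal I\subset\prod\mathfrak m_{p_i}^{m_i}$. The
two ideals have the same colength, so they are equal. Thus
$\mathcal I\cO_X=\cO_X(-\sum m_iE_{p_i})$.
\end{proof}

\subsection{Double points}

Let $f\colon X\to\P^4$ be a finite morphism from a smooth projective surface
with canonical class $K$, and let $H$ be the pullback of a hyperplane. We call
a point of $\P^4$ \emph{good} if its fiber is empty or a single reduced point.

\begin{lemma}\label{double}
If all points of some hyperplane are good and
\begin{equation}\label{dp}
(H^2)^2-10H^2-5HK-K^2+c_2(X)=0,
\end{equation}
then $f$ is a closed embedding.
\end{lemma}

\begin{proof}
The points which are not good form the support of the cokernel of
$\cO_{\P^4}\to f_*\cO_X$. This closed set misses a hyperplane, so it is
finite.

Blow up the diagonal of $X\times X$, with exceptional divisor $G$. The double
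point scheme $D$ is the residual scheme to $G$ in the preimage of the diagonal
of $\P^4\times\P^4$. Its points are the pairs of distinct points with the same
image and the tangent directions killed by $df$. Hence $D_{\rm red}$ consists
of finitely many points and fibers of the $\P^1$-bundle $G\to X$. The normal
cone of $D$ has pure dimension $4$ and lies in the rank $4$ bundle
$V=f^*T_{\P^4}\otimes\cO(-G)|_D$. The double point formula
\cite[Theorems~9.2 and~9.3]{fulton} says that its intersection number with the
zero section is the left side of (\ref{dp}).

On a fiber of $G$ we have $V\simeq4\cO_{\P^1}(1)$, so $V$ is ample and
globally generated on $D_{\rm red}$. In such a bundle every subvariety whose
dimension equals the rank has positive intersection number with the zero
section \cite[Theorem~12.1]{fulton}. By (\ref{dp}), $D$ is empty.
\end{proof}

\section{Construction}

From now on $M=(\xi_{i+j})$ is the matrix of the introduction, with rows and
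columns numbered from $0$. The proof of Theorem~\ref{main} has four steps:
\begin{itemize}
\item[(1)] Locate the points where $M$ drops rank. This gives a morphism
$f\colon X\to\P^4$ with hyperplane class (\ref{H}).
\item[(2)] Show that $f$ is finite.
\item[(3)] Describe $f$ over two lines which are fixed by the symmetry.
\item[(4)] Show that all points of the hyperplane spanned by these lines are
good.
\end{itemize}

Let $z_0,\dots,z_4$ be the coordinates of $\P^4$, and let $\omega$ be a
primitive cube root of unity. The substitution
$\sigma(x,y)=(\omega x,\omega^2y)$ multiplies $\xi_i$ by $\omega^{i+1}$. So it
preserves the rank of $M$, and the kernel map is equivariant if $\sigma$ acts
on $\P^4$ by $z_j\mapsto\omega^{-j}z_j$. In the hyperplane $P=\{z_2=0\}$ the
fixed points of $\sigma$ form the two lines
\[
\Lambda_0=\{z_1=z_2=z_4=0\},\qquad \Lambda_1=\{z_0=z_2=z_3=0\}.
\]
We write $w=xy$. This function is invariant under $\sigma$.

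\subsection{The base points}

Let $S$ be the blow-up of $\P^2$ in the points at infinity of the two
coordinate axes, and let $A=3L-E_1-E_2$, so that $A^2=7$. The eight monomials
in (\ref{xi}) are a basis of the sections of $\cO_S(A)$. The \emph{boundary}
$S\setminus\A^2$ is a chain of three rational curves. On each of them two
consecutive members of the list
\[
x^2,\quad x^2y,\quad xy^2,\quad y^2
\]
are homogeneous coordinates, and the other six monomials vanish. The
\emph{vertices} $v_1,\dots,v_4$ are the points of the boundary at which only
the first, \dots, only the fourth member of the list is nonzero.

\begin{lemma}\label{boundary}
In characteristic $0$ and in characteristic $23$, the matrix $M$ has rank $4$
along the boundary, and hence outside a finite subset of $S$. On the boundary,
its kernel lies in $P$ only at the vertices.
\end{lemma}

\begin{proof}
On the boundary $\xi_2=\xi_5=0$, and the minor which omits column $2$ is, up
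to sign,
\[
(\xi_0\xi_4-\xi_1\xi_3)(\xi_4\xi_6-\xi_3\xi_7)+(\xi_1\xi_6-\xi_3\xi_4)^2 .
\]
On the three curves this is the square of the product of the two coordinates,
multiplied by $3^6\cdot7\cdot11\cdot13/16$, by $3^8\cdot11/4$ and by
$4\cdot3^6$ respectively. At a vertex only one of the triples
$(\xi_0,\xi_3,\xi_6)$ and $(\xi_1,\xi_4,\xi_7)$ is nonzero. If we call it
$(a,b,c)$, then $\pm b^2(ac-b^2)$ is a maximal minor. At $v_1,\dots,v_4$ the
pair $(b,ac-b^2)$ equals $(7,-567/8)$, $(-11,891/4)$, $(4,-81/2)$ and
$(16,162)$. All these numbers are units modulo $23$. Finally, a closed subset
of $S$ contained in $\A^2$ is finite.
\end{proof}

\begin{proposition}\label{points}
There are $19$ distinct points of $\A^2(\C)$ such that $M$ has rank $1$ at
nine of them, rank at most $2$ at three others, and rank at most $3$ at the
remaining seven.
\end{proposition}

\begin{proof}
At $(1,1)$ all $\xi_i$ are equal to $3$. On the two orbits
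\[
(w,y^3)=(\tfrac2{11},\tfrac2{11})\qquad\text{and}\qquad
(w,y^3)=(-\tfrac12,\tfrac7{16})
\]
substitution gives $\xi_i=3(-2y)^{5-i}$. Together with the orbit of $(1,1)$ we
obtain nine points at which $\xi=(\xi_0,\dots,\xi_7)$ is a geometric
progression, so that $M$ has rank $1$. The nine ratios are the cube roots of
$1$, $-11/16$ and $-2/7$.

At $(0,\frac12)$ we have
$\xi=(-\frac{19}2,5,-6,4,-4,3,-\frac{11}4,\frac{35}{16})$, which satisfies
$2\xi_i=\xi_{i+1}+4\xi_{i+2}$. So $M$ has rank at most $2$ on the orbit of
this point. At the origin $\xi=(0,0,-6,0,0,3,0,0)$, and the rank is $3$.

The last two orbits are easiest to see modulo $23$. The table lists two points
over $\F_{23}$, each with a linear relation among the rows of $M$.
\[
\begin{array}{c|c|c}
(x,y)&\xi&\text{relation}\\ \hline
(-1,1)&(-6,8,8,7,-5,3,-9,11)&(0,5,-1,2)\\
(3,-3)&(-3,0,5,-2,11,3,2,6)&(-10,1,1,6)
\end{array}
\]
They lift by the usual dimension argument (compare \cite{schreyer} and
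\cite[\S3]{bel}). Every component of the subscheme of $\A^2_{\Z_{(23)}}$
defined by the maximal minors has codimension at most $2$. Its fiber over $23$
is finite by Lemma~\ref{boundary}, so it has codimension $3$ and contains no
component. Hence, at a fixed place of $\overline\Q$ over $23$, both points are
reductions of points of $\A^2(\overline\Q)$ where $\rank M\le3$. The values of
$w$ at these two points reduce to $-1$ and $-9$, while the earlier values
$1,\frac2{11},-\frac12,0$ reduce to $1,-4,11,0$. So we have two new orbits of
three points each.
\end{proof}

Since $9\cdot6+3\cdot3+7=70=10A^2$, Lemma~\ref{kernel} applies. We obtain a
blow-up $X$ of $\P^2$ in $21$ distinct points and a $\sigma$-equivariant
morphism $f\colon X\to\P^4$ whose hyperplane class is (\ref{H}). From
(\ref{H}) we read off
\begin{equation}\label{invariants}
H^2=12,\qquad HK=12,\qquad K^2=-12,\qquad c_2(X)=24 .
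\end{equation}

\subsection{Three lines and finiteness}

Let $\ell_0\subset X$ be the exceptional curve over the origin, and let
$\ell_1$ and $\ell_2$ be the strict transforms of $x=0$ and $x=y^2$. Apart
from the origin and one point at infinity each, the base points on these two
curves are the orbit of $(0,\frac12)$ for the line, and the orbits with $w=1$
and $w=\frac2{11}$ for the parabola. The last two orbits of
Proposition~\ref{points} lie on neither curve, as one sees modulo $23$. Thus
\[
H\ell_0=H\ell_1=H\ell_2=1,\qquad \ell_0^2=-1,\qquad \ell_1^2=\ell_2^2=-4 .
\]
The equation $Mf=0$ gives $f(\ell_0)=\{z_2=z_3-2z_0=z_4-2z_1=0\}$ and
\[
f(0,y)=(3:-11y:0:6:-16y),\qquad f(y^2,y)=(3:-5y:0:6:-4y).
\]
So $f$ maps each $\ell_i$ isomorphically onto a line in $P$. All three curves
pass through the point $o\in\ell_0$ given by the direction $x=0$, and
$f(o)=(1:0:0:2:0)$. The other fixed point of $\sigma$ on $\ell_0$ is the
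direction $y=0$. We call it $o'$. Its image is $(0:1:0:0:2)$.

\begin{proposition}\label{finite}
The morphism $f$ is finite.
\end{proposition}

\begin{proof}
Suppose that $f$ contracts an irreducible curve $\Gamma$ to a point $z$. As
$H$ is positive on the $E_i$ and on the line at infinity, $\Gamma$ comes from
a curve in $\A^2$. The four cubics $\sum_jz_j\xi_{i+j}$ vanish on it. They are
linearly independent because the $\xi_i$ are, as the nine geometric
progressions show. A curve of degree at least $2$ lies on at most three
independent cubics, so $\Gamma$ comes from a line.

If $z\in P$, this line meets the boundary in a vertex by
Lemma~\ref{boundary}, so it is a coordinate axis. But $H$ has degrees $1$ and
$7$ on the axes. Hence $z\notin P$, and $\Gamma$ is disjoint from
$\ell_0\cup\ell_1\cup\ell_2$. The line therefore has an equation
$1-\gamma y+\delta x=0$, and in $\A^2$ it meets $x=0$ and $x=y^2$ only in base
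points, and transversally. Put $\rho=\sqrt[3]{11/2}$. The condition on $x=0$
says that $\gamma=0$ or $\gamma^3=8$. The condition on $x=y^2$, written in
terms of $s=1/y$, says that $s^2-\gamma s+\delta$ has two distinct roots among
the seven numbers $0$, $\omega^k$, $\rho\omega^k$. Their sum $\gamma$ lies in
$\Q(\omega)$ and $\rho$ does not, so both roots are among
$0,1,\omega,\omega^2$. Then $|\gamma|=1$, a contradiction.
\end{proof}

\subsection{The fixed lines}

\begin{lemma}\label{preimage}
As sets, $f^{-1}(\Lambda_0)=\{o,v_1,v_3\}$ and
$f^{-1}(\Lambda_1)=\{o',v_2,v_4\}$.
\end{lemma}

\begin{proof}
On $\ell_0$ this was seen above. On the boundary it follows from
Lemma~\ref{boundary} and the shape of $M$ at the vertices. It remains to show
that no point $\zeta\in X$ over a point $p\in\A^2\setminus\{0\}$ maps to
$\Lambda_j$, for $j=0$ or $1$.

Let $u=\xi_2/\xi_5=3w-2$ and $k=e_j-ue_{j+3}$, where $e_0,\dots,e_4$ is the
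standard basis. Row $2-j$ of $Mk$ vanishes identically, and the same row of
$Mf=0$ forces $f(\zeta)=k(p)$. Rows $0$ and $3$ of $Mk$ are
\[
\begin{array}{lll}
j=0:&3(11w^2+3w+4)x-6(8w+1)y^2,&\frac34(11w-2)\big((1-5w)x+4y^2\big),\\[1.5mm]
j=1:&3(1-w)\big((4w-2)y+7x^2\big),&\frac38\big((2-15w-14w^2)y+(25w+2)x^2\big).
\end{array}
\]
Regard these as linear forms in $(x,y^2)$, respectively $(y,x^2)$. In both
cases the determinant is a nonzero constant times $(w-1)(11w-2)(2w+1)$. Over
each root, the entry containing $8w+1$, respectively $25w+2$, determines
$y^3$, respectively $x^3$. So the subscheme $Mk=0$ of $\A^2\setminus\{0\}$ has
length at most $9$. It contains the nine points of rank $1$. Hence it consists
of these points and is reduced, and $p$ is one of them.

Choose a tangent vector at $\zeta$ with nonzero image in $T_p\A^2$, and let
$\partial$ be the derivative along it. Represent $f$ near $\zeta$ by a vector
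of functions with value $k(p)$ at $\zeta$. From $\partial(Mf)=0$ we get
\[
\partial(Mk)=M(p)(\partial k-\partial f)\in\im M(p).
\]
This image is spanned by a vector $(1,t,t^2,t^3)$ with $t\ne0$, and one entry
of $Mk$ is identically zero. Thus $\partial(Mk)=0$, which is impossible
because $Mk=0$ defines $p$ as a reduced point.
\end{proof}

\begin{lemma}\label{local}
\begin{itemize}
\item[\rm(i)] The six points of Lemma~\ref{preimage} have distinct images,
defined over $\Q$, and $f$ is an immersion at each of them. In particular all
points of $\Lambda_0\cup\Lambda_1$ are good.
\item[\rm(ii)] At $o$, $v_1$ and $v_3$ the functions $z_1/z_0$ and $z_4/z_0$
are local coordinates on $X$.
\item[\rm(iii)] The divisor $f^*P$ has multiplicity at least $5$ at $o$. It
has nodes at $v_1$ and $v_3$, whose tangents have fields of definition
$\Q(\sqrt{-35})$ and $\Q(\sqrt{70})$ respectively.
\end{itemize}
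\end{lemma}

\begin{proof}
At a vertex, divide $M$ by the corresponding monomial and use the local
coordinates $(a,b)$ below. The table gives the leading terms of $f$. The
linear ones come from rows $0$ and $3$ of $Mf=0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cccc}
&(a,b)&z_0&z_1&z_3&z_4\\ \hline
v_1&(1/x,\,y)&1&\frac17(6b-4a)&-1&-2a-6b\\
v_3&(1/x,\,x/y)&2&6a-\frac{17}2b&7&12a-23b\\
v_2&(1/y,\,y/x)&2b-5a&5&-\frac1{11}(62a+4b)&4\\
v_4&(x,\,1/y)&a-3b&11&8a-6b&16
\end{array}
\]
In each line the two linear forms are independent, which proves (i) and (ii)
at the vertices. Row $2$ of $Mf=0$ now gives the leading term of $z_2$:
\[
\tfrac9{98}(13a^2+24ab+143b^2)\ \text{ at }v_1,\qquad
\tfrac9{16}(16a^2-104ab+99b^2)\ \text{ at }v_3 .
\]
The forms in parentheses have discriminants $-35\cdot14^2$ and $70\cdot8^2$.

At $o$, with $z_0=1$, row $1$ gives $z_4-2z_1\equiv2y$ modulo
$\mathfrak m_o^2$. At $o'$, with $z_1=1$, row $2$ gives $z_3-2z_0\equiv x/2$
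modulo $\mathfrak m_{o'}^2$. In each case the right side is a local equation
of $\ell_0$. Since $f$ embeds $\ell_0$, this completes (i) and (ii).

Finally, expand $z_2/z_0$ at $o$ as a power series in $z_1/z_0$ and $z_4/z_0$.
By equivariance all its terms have degree congruent to $2$ modulo $3$. It
vanishes on the three curves $\ell_0,\ell_1,\ell_2$, so its order is at least
$3$, and therefore at least $5$.
\end{proof}

\subsection{The invariant hyperplane}

For $q\in\Lambda_1$ let $\Pi$ be the plane spanned by $\Lambda_0$ and $q$. It
has equations $z_2=\lambda=0$, where $\lambda$ is a linear form in $z_1$ and
$z_4$. These planes are $\sigma$-invariant and cover $P$. Let $\Theta$ be the
largest divisor contained in the scheme $f^{-1}(\Pi)$.

\begin{lemma}\label{curves}
The divisor $\Theta$ is $0$, $\ell_0$, $\ell_1$ or $\ell_2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an irreducible component of $\Theta$. The plane curve
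$f(\Gamma)$ meets the line $\Lambda_0$, so $\Gamma$ contains one of
$o,v_1,v_3$. There $\lambda/z_0$ is a local coordinate by
Lemma~\ref{local}(ii). So $\Gamma$ is the only component of $\lambda=0$
through that point, has multiplicity one, and is $\sigma$-invariant. Cutting
with a second linear form in $z_1,z_4$ shows that $H\Gamma$ is the number of
the points $o,v_1,v_3$ which lie on $\Gamma$.

If $v_1\in\Gamma$, then $\lambda=0$ is a branch of $f^*P$ at $v_1$, so the
field of definition of $q$ is $\Q(\sqrt{-35})$. If $v_3\in\Gamma$, it is
$\Q(\sqrt{70})$. These cannot both happen, and thus $H\Gamma\le2$.

On $\Pi$ we have coordinates $(z_0:z_3:z)$ in which $\sigma$ multiplies only
$z$ by a primitive cube root of unity. The equation of an invariant curve of
degree at most $2$ involves a single power of $z$. As $f(\Gamma)$ is
irreducible and differs from $\Lambda_0$, it is a line through $q$. In
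particular $q\in f(X)$, so $q$ is defined over $\Q$ by Lemma~\ref{local}(i).
Hence $\Gamma$ contains neither $v_1$ nor $v_3$, and it passes through $o$.
Now $f(X)\cap\Lambda_1$ has three points, and the lines $f(\ell_i)$ join them
to $f(o)$. So one of the $\ell_i$ lies in $f^{-1}(\Pi)$. By uniqueness of the
component through $o$, it is $\Gamma$.
\end{proof}

\begin{proposition}\label{good}
All points of $P$ are good.
\end{proposition}

\begin{proof}
By Lemma~\ref{local}(i) we need only consider
$\Pi^\circ=\Pi\setminus(\Lambda_0\cup\{q\})$, on which $\sigma$ acts freely.
Divide the sections $z_2$ and $\lambda$ by an equation of $\Theta$. The
quotients define a finite invariant scheme $T\subset X$ of length
$(H-\Theta)^2$, and the ideal of $f^{-1}(\Pi)$ is the product of the ideals of
$\Theta$ and $T$. The part $T^\circ$ of $T$ over $\Pi^\circ$ has length
divisible by $3$. If this length is $3$, then $T^\circ$ is a reduced orbit and
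$f$ is injective on it. By Lemmas~\ref{local}(iii) and~\ref{curves}, $T$ has
length at least $2$ at each of $v_1$ and $v_3$. There are three cases.

If $\Theta=0$, then $T$ also has length at least $5$ at $o$. So
$T^\circ=f^{-1}(\Pi^\circ)$ has length at most $12-2-2-5=3$.

If $\Theta=\ell_1$ or $\ell_2$, then $(H-\Theta)^2=6$. So $T^\circ$ has length
at most $2$ and is empty. Thus $f^{-1}(\Pi^\circ)$ is an open subscheme of
$\Theta$, which $f$ embeds.

If $\Theta=\ell_0$, then $q=(0:1:0:0:2)$ and $(H-\Theta)^2=9$. So $T^\circ$
has length at most $5$, hence at most $3$. On the orbit
$(w,y^3)=(1,\frac{35}8)$, which contains no base point, we have
\[
\xi=\Big(-\frac{501}{4y},\,-\frac{12y}5,\,3,\,\frac{57}y,\,-\frac{12y}5,\,3,\,
-\frac{273}{8y},\,\frac{303y}{56}\Big),\qquad f=(4:4y:0:11:8y).
\]
These three images lie in $\Pi^\circ\setminus f(\ell_0)$. So $T^\circ$ is this
orbit, and $f$ embeds the disjoint union of $\ell_0$ and $T^\circ$.

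In each case all points of $\Pi^\circ$ are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{invariants}) the left side of (\ref{dp}) is $144-120-60+12+24=0$.
Propositions~\ref{finite} and~\ref{good} and Lemma~\ref{double} show that $f$
embeds $X$ in $\P^4$. The hyperplane class is (\ref{H}), the degree is
$H^2=12$, and the sectional genus is $\frac12(H^2+HK)+1=13$.

To obtain a family, let $N$ be the normal bundle of $X$. We have
$h^2(\cO_X(H))=h^0(\cO_X(K-H))=0$, because $X$ is rational. The Euler and
normal bundle sequences then give $h^2(N)=0$ and
\[
h^0(N)-h^1(N)=5\chi(\cO_X(H))-\chi(\cO_X)-\chi(T_X)=5-1+34=38 .
\]
So the Hilbert scheme has dimension at least $38$ at $X$, while
$\dim\mathrm{PGL}_5=24$. The surfaces near $X$ are smooth. The $21$ disjoint
exceptional curves persist on them~\cite{kodaira}, and contracting these
curves gives a small deformation of $\P^2$, which is $\P^2$. Intersection
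numbers are constant in the family, so the hyperplane class is still given by
(\ref{H}).
\end{proof}

\begin{remark}
Beyond the statement of Theorem~\ref{main}, the tangent space computation
in~\cite{as} shows that the component of the Hilbert scheme found there has
dimension exactly $38$. For our surface we have proved only the lower bound.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abo} H.~Abo,
{\it Construction of rational surfaces of degree 12 in projective fourspace
(with an appendix by K.~Ranestad)}, arXiv:math/0411051.

\bibitem{ar} H.~Abo and K.~Ranestad,
{\it Construction of rational surfaces of degree 12 in projective fourspace},
J. Algebraic Geom. {\bf 15} (2006), 323--338.

\bibitem{as} H.~Abo and F.-O.~Schreyer,
{\it Exterior algebra methods for the construction of rational surfaces in the
projective fourspace}, arXiv:math/0508582.

\bibitem{bel} H.-C.~Graf v.~Bothmer, C.~Erdenberger and K.~Ludwig,
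{\it A new family of rational surfaces in $\P^4$}, arXiv:math/0404492.

\bibitem{bo} M.~C.~Brambilla and G.~Ottaviani,
{\it On the Alexander--Hirschowitz theorem}, arXiv:math/0701409.

\bibitem{ep} G.~Ellingsrud and C.~Peskine,
{\it Sur les surfaces lisses de $\P^4$}, Invent. Math. {\bf 95} (1989), 1--11.

\bibitem{fulton} W.~Fulton,
{\it Intersection Theory}, second edition, Springer, Berlin, 1998.

\bibitem{kodaira} K.~Kodaira,
{\it On stability of compact submanifolds of complex manifolds},
Amer. J. Math. {\bf 85} (1963), 79--94.

\bibitem{schreyer} F.-O.~Schreyer,
{\it Small fields in constructive algebraic geometry},
Lecture Notes in Pure and Appl. Math. {\bf 179} (1996), 221--228.

\end{thebibliography}
\end{document}
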